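\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\newtheorem{remarks}[definition]{Remarks}
\newtheorem{ex}[definition]{Example}}
\newtheorem{prop}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{cor}[definition]{Corollary}

\newcommand{\cD}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Bx}{Box}
\renewcommand{\labelenumi}{\alph{enumi})}

\begin{document}

\begin{center}
{\Large\bf One cannot hear the Hausdorff dimension\\ of a sub-Riemannian manifold}%
\footnote{AMS subject classification: 58J53. Secondary 53C17, 58A30, 35H10, 28A78.
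Keywords: smooth distribution, horizontal Laplacian, isospectrality, Hausdorff dimension.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Among equiregular distributions on closed manifolds, the spectrum of the horizontal Laplacian determines the Hausdorff dimension. We prove that this fails for general bracket generating distributions. There are two isospectral real analytic distributions of constant rank, one of them equiregular, whose Hausdorff dimensions are $14$ and $13$. When the rank is allowed to vary, the two dimensions can be prescribed real numbers in a wide range, already on the five-sphere, and the dimension can jump by any positive integer along a real analytic isospectral deformation. The spectrum does not detect whether the rank is constant either.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section*{Introduction}
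\addcontentsline{toc}{section}{Introduction}

Once a Laplacian has been attached to a geometric object, one would like to know how much of the object its spectrum remembers. For a closed Riemannian manifold the first answer is Weyl's law, which recovers the dimension. Androulidakis and Kordyukov \cite{AK} defined a Laplacian $\Delta_\cD$ for every smooth distribution $(M,\cD)$, of constant rank or not, equipped with a Riemannian metric and a positive density. Their motivation was to reach the geometry of $\cD$ through the analytic invariants of this operator. The regularity theory of such operators has since advanced a great deal \cite{AK2,AMY}. This article is about the inverse spectral problem.

Suppose that $M$ is closed and connected and that $\cD$ is bracket generating. Then $\Delta_\cD$ has discrete spectrum, and $M$ carries the Carnot--Carath\'eodory distance. The most basic invariant of this metric space is its Hausdorff dimension $\dim_H(M,\cD)$. If $\cD$ is equiregular, it equals the homogeneous dimension $Q$ by a theorem of Mitchell \cite{Mitchell}, and the number of eigenvalues below $\lambda$ is asymptotic to $c\lambda^{Q/2}$ by a theorem of M\'etivier \cite{Metivier}. So within the equiregular class one can hear the Hausdorff dimension. The isospectral, non-homeomorphic nilmanifolds of Bauer, Furutani, Iwasaki and Laaroussi \cite{BFIL} belong to this class.

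Singularities of $\cD$ also leave strong traces in the spectrum. Montgomery \cite{Montgomery} found this for the zero locus of a magnetic field. Colin de Verdi\`ere, Hillairet and Tr\'elat \cite{CHT} computed the Weyl law for large classes of singular structures. Under a nilpotentizability assumption, its exponent is given by the largest Hausdorff dimension of a stratum. Without that assumption other exponents occur. Indeed, by the estimate of Fefferman and Phong \cite{FP}, the growth of the eigenvalues measures the Minkowski dimension, much as it does for fractal boundaries \cite{BC}. These results concern the leading asymptotics. They leave open whether the \emph{whole} spectrum determines the Hausdorff dimension, or at least reveals that singularities are present. We show that it does neither.

\subsection*{Methods and results}

By a \emph{structure} we mean a bracket generating smooth distribution on a closed connected manifold, together with a Riemannian metric on it and a positive smooth density. Two structures are \emph{isospectral} if their horizontal Laplacians have the same eigenvalues with the same multiplicities. In each theorem below the structures being compared have the same density. Our main result holds already for subbundles of the tangent bundle.

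\medskip
\textbf{Theorem A} \textit{On $S^3\times S^3\times\T^3$ there are two isospectral real analytic structures, both of constant rank $5$ and of step $3$, whose Hausdorff dimensions are $14$ and $13$. The first one is equiregular and locally homogeneous.}
\medskip

The step is the least possible, because a distribution of constant rank and step at most $2$ is equiregular. Products of these examples give arbitrarily large isospectral families with pairwise different Hausdorff dimensions (Corollary \ref{cor:products}).

With non-constant rank there is much more freedom.

\medskip
\textbf{Theorem B} \textit{Let $M$ be a closed connected manifold of dimension $n\geq5$ with an effective smooth action of $\T^3$, for instance the sphere $S^n$. Let $\alpha,\beta$ be real numbers with
\[
n\leq\alpha\leq\beta\leq\frac{3\alpha-5}{2}.
\]
Then $M$ carries two isospectral structures of Hausdorff dimensions $\alpha$ and $\beta$. Both have full rank outside a closed set of measure zero.}

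\medskip
\textbf{Theorem C} \textit{For every integer $l\geq1$ there is a real analytic family $(\cD_t)_{t\in\R}$ of pairwise isospectral structures on $S^1\times S^3\times\T^4$ whose Hausdorff dimension is $9l+4$ for $t=0$ and $10l+4$ for $0<t<\pi$.}
\medskip

We also give real analytic isospectral pairs on $\T^4$ with dimensions $3k+2$ and $2k+2$, for every $k\geq1$ (Example \ref{ex:T4}). The case $k=1$ shows that one cannot hear whether the Hausdorff and the topological dimension agree. Finally, the variation of the rank is itself inaudible.

\medskip
\textbf{Theorem D} \textit{For every $m\geq2$, the standard contact structure on the unit tangent bundle $S^{m-1}\times\T^m$ of the flat torus is isospectral to a real analytic structure of non-constant rank, which is Riemannian outside two copies of $\T^m$.}
\medskip

To prove isospectrality we use the torus method of Gordon \cite{Gordon94,Gordon01}, in the form given to it by Schueth \cite{Schueth1,Schueth2}; see also \cite{GS}. One expands functions in Fourier series along a torus action and compares the two Laplacians by a different diffeomorphism on each Fourier mode. The method does not use ellipticity, and we claim no novelty for it.

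What is new is the use of these diffeomorphisms to rearrange the singularities of a distribution. Each Fourier mode has its own set of degenerate points, and the flag of the distribution records how these sets overlap. We arrange that they move with the mode for one structure and coincide for the other. If they move in a direction which is reached only through brackets, making them coincide can lower the Hausdorff dimension. The spectrum, being computed mode by mode, is not affected.

In \S\ref{sec:prelim} we collect the definitions and the classical facts that we need. In \S\ref{sec:torus} we give the isospectrality criterion and deduce Theorem D. Theorem A is proved in \S\ref{sec:constant}, and Theorems B and C in \S\ref{sec:varying}.

\medskip
\textbf{Notation:} We put $\T^m=\R^m/2\pi\Z^m$. Its coordinates are $y=(y_1,\ldots,y_m)$, and the dual coordinates are $\eta$. For a function $Y$ with values in $\R^m$ we write $Y\cdot\partial_y=\sum_aY_a\partial_{y_a}$. The symbol $\dist$ always denotes a Riemannian distance. We write $A\asymp B$ if $A/B$ lies between two positive constants.

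\section{Distributions, Laplacians and dimensions}\label{sec:prelim}

\subsection{Structures given by generators}

Let $M$ be a closed connected manifold with a positive smooth density $\nu$. Let $X_1,\ldots,X_N$ be smooth vector fields on $M$, and let $\cD$ be the $C^\infty(M)$-module which they generate. The Euclidean metric of $M\times\R^N$ induces a Riemannian metric on $\cD$ \cite[\S2.2]{AK}, and the corresponding horizontal Laplacian is $\Delta_\cD=\sum_iX_i^*X_i$ \cite[\S4.1]{AK}. All our structures will be given in this way. The function
\[
h:T^*M\to[0,\infty),\qquad h(p,\xi)=\sum_i\langle\xi,X_i(p)\rangle^2,
\]
is the \emph{cometric}. For complex valued $u\in C^\infty(M)$ we have
\begin{equation}\label{eq:form}
(\Delta_\cD u,u)=\int_M\big(h(d\operatorname{Re}u)+h(d\operatorname{Im}u)\big)\,d\nu .
\end{equation}

Let $\cD^j$ be the module generated by the brackets of the $X_i$ of length at most $j$, and let $n_j(p)$ be the dimension of its evaluation at $p$. Put $n_0=0$. The number $n_1(p)$ is the \emph{rank}, and $(n_1(p),n_2(p),\ldots)$ is the \emph{growth vector}. We assume that $n_s\equiv\dim M$ for some $s$, and call the least such $s$ the \emph{step}. The structure is \emph{equiregular} if the growth vector is constant.

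The operator $\Delta_\cD$ is essentially self-adjoint on $C^\infty(M)$. By H\"ormander's theorem \cite{Hormander}, its spectrum is discrete and its eigenfunctions are smooth.

A Lipschitz curve $c$ is \emph{subunit} if $\langle\xi,\dot c(t)\rangle^2\leq h(c(t),\xi)$ for almost every $t$ and every $\xi\in T^*_{c(t)}M$. The Carnot--Carath\'eodory distance $d(p,p')$ is the infimum of the times in which subunit curves join $p$ to $p'$. We denote its balls by $B(p,r)$, and Hausdorff dimension always refers to $d$. Note that $d$ depends only on $h$, and $\Delta_\cD$ only on $h$ and $\nu$.

We will use three classical facts. For the first two see \cite{NSW,Mitchell}. The third follows from the usual covering argument and the mass distribution principle.
\begin{enumerate}
\item If the step is $s$, then $d\leq C\dist^{1/s}$.
\item On an open set where the growth vector is constant, we have $\nu(B(p,r))\asymp r^Q$ for small $r$, locally uniformly in $p$. Here $Q=\sum_jj(n_j-n_{j-1})$.
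\item Suppose that a non-empty, locally compact, separable metric space carries a Borel measure for which balls of small radius $r$ have mass $\asymp r^Q$, locally uniformly in the centre. Then its Hausdorff dimension is $Q$, and every compact subset is covered by $O(r^{-Q})$ balls of radius $r$.
\end{enumerate}
The Hausdorff dimension of singular structures is studied in general in \cite{Gromov,GJ}. In our examples it can be computed directly from these three facts.

\subsection{The dimension which can be heard}\label{sec:minkowski}

Let $N(\lambda)$ be the number of eigenvalues of $\Delta_\cD$ up to $\lambda$, and let $P(r)$ be the least number of balls of radius $r$ which cover $M$. The estimate of Fefferman and Phong \cite{FP} says that $N(\lambda)\asymp P(\lambda^{-1/2})$ for large $\lambda$. Hence the upper and lower Minkowski dimensions of $(M,d)$ are spectral invariants. They bound $\dim_H(M,\cD)$ from above, with equality in the equiregular case. We will use this only to comment on the examples.

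\section{Isospectrality, one Fourier mode at a time}\label{sec:torus}

\subsection{The criterion}

Let $\T^m$ act smoothly on $M$. Denote by $J:T^*M\to\R^m$ the map which evaluates a covector on the $m$ generators of the action. When $\T^m$ acts by translations on a factor of a product, $J$ is the coordinate $\eta$. For a diffeomorphism $F$ of $M$ we write $\widetilde F(p,\xi)=(F(p),\xi\circ dF_p^{-1})$ for its cotangent lift.

The next lemma is the criterion of Gordon and Schueth, stated for cometrics.

\begin{lemma}\label{lem:torus}
Consider two structures on $M$ with cometrics $h_1,h_2$ and the same density $\nu$. Assume that $h_1$, $h_2$ and $\nu$ are $\T^m$-invariant. Suppose that for every $\mu\in\Z^m\setminus\{0\}$ there is a $\T^m$-equivariant diffeomorphism $F_\mu$ of $M$ which preserves $\nu$ and satisfies
\begin{equation}\label{eq:criterion}
h_1\circ\widetilde F_\mu=h_2\quad\text{on }J^{-1}(\R\mu).
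\end{equation}
Then the two structures are isospectral.
\end{lemma}

\begin{proof}
Choose for $F_0$ any one of the $F_\mu$. Then \eqref{eq:criterion} holds for $\mu=0$ too. For $\mu\in\Z^m$ put
\[
C^\infty_\mu=\{u\in C^\infty(M): u(y\cdot p)=e^{i\langle\mu,y\rangle}u(p)\text{ for all }y\in\T^m,\ p\in M\}.
\]
By \eqref{eq:form}, the two Laplacians $\Delta_1,\Delta_2$ commute with $\T^m$. So they preserve $C^\infty_\mu$, and each of their eigenspaces is the direct sum of its intersections with the spaces $C^\infty_\mu$.

The map $Uu=u\circ F_\mu$ is a bijection of $C^\infty_\mu$ which preserves the $L^2$ inner product. If $u\in C^\infty_\mu$, then
\[
J(d\operatorname{Re}u)=-(\operatorname{Im}u)\,\mu,\qquad J(d\operatorname{Im}u)=(\operatorname{Re}u)\,\mu .
\]
Hence the differentials of $\operatorname{Re}Uu$ and $\operatorname{Im}Uu$ take values in $J^{-1}(\R\mu)$. The map $\widetilde F_\mu$ sends them to the differentials of $\operatorname{Re}u$ and $\operatorname{Im}u$. From \eqref{eq:form} and \eqref{eq:criterion} we get $(\Delta_2Uu,Uu)=(\Delta_1u,u)$. By polarization, $\Delta_2U=U\Delta_1$ on $C^\infty_\mu$. Summing the multiplicities over $\mu$ proves the lemma.
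\end{proof}

\subsection{A contact structure and a singular one}

\begin{proof}[Proof of Theorem D]
Let $M=S^{m-1}\times\T^m$ with the product density, and denote points of the sphere by $x\in\R^m$. Both structures have the rotation fields $x_i\partial_{x_j}-x_j\partial_{x_i}$, $i<j$, among their generators. These contribute the round cometric $|\xi|^2$. Let $e_1,\ldots,e_m$ be the standard basis of $\R^m$. The remaining generators are
\[
\cD_1:\ (e_a-x_ax)\cdot\partial_y,\qquad\qquad \cD_2:\ x_i\,\partial_{y_a},
\]
where $1\leq a\leq m$ and $2\leq i\leq m$. The cometrics are
\[
h_1=|\xi|^2+|\eta|^2-\langle x,\eta\rangle^2,\qquad h_2=|\xi|^2+(1-x_1^2)|\eta|^2 .
\]
The first distribution is the kernel of the contact form $\sum_ax_a\,dy_a$, with its standard metric. The second has rank $m-1$ on $\{\pm e_1\}\times\T^m$ and full rank elsewhere. It is bracket generating because $dx_2\neq0$ at $\pm e_1$.

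Given $\mu\neq0$, choose a rotation $A$ with $Ae_1=\mu/|\mu|$, and put $F_\mu(x,y)=(Ax,y)$. For $\eta\in\R\mu$ we have $\langle Ax,\eta\rangle^2=x_1^2|\eta|^2$. So Lemma \ref{lem:torus} applies.
\end{proof}

\begin{ex}\label{ex:T3}
For $m=2$, with a suitable angle $\theta$ on the circle, we find that
\[
-\partial_\theta^2-(\cos\theta\,\partial_{y_1}+\sin\theta\,\partial_{y_2})^2
\qquad\text{and}\qquad
-\partial_\theta^2-\cos^2\theta\,(\partial_{y_1}^2+\partial_{y_2}^2)
\]
are isospectral on $\T^3$. The first is the sub-Laplacian of the group of motions of the plane, whose reduction to Mathieu operators is well known \cite{ABGR}. The second is a Grushin operator. On the mode $\mu$ both become $-\partial_\theta^2+|\mu|^2\cos^2\theta$, up to a translation in $\theta$.
\end{ex}

In these pairs the degenerate points are moved in horizontal directions. To change the Hausdorff dimension, we will make the quotient $M/\T^m$ non-Riemannian as well.

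\section{Distributions of constant rank}\label{sec:constant}

In this section we prove Theorem A.

\subsection{The two distributions}

Let $G=SU(2)\cong S^3$. Identify its Lie algebra with the Euclidean space $\R^3$, in such a way that
\[
[e_1,e_2]=e_3,\qquad[e_2,e_3]=e_1,\qquad[e_3,e_1]=e_2 .
\]
Then $\Ad$ maps $G$ onto $SO(3)$. Put $M=G\times G\times\T^3$, with points $(g,g',y)$ and with the product $\nu$ of the Haar densities. Let $E_i$ be the left invariant vector field defined by $e_i$ on the first factor. Let $R_a$ be the right invariant vector field defined by $e_a$ on the second factor. Thus $[E_1,E_2]=E_3$ and $[R_1,R_2]=-R_3$, and cyclically. Define
\[
u_i(g)=\Ad(g)e_i\in\R^3,\qquad Y_i=u_i\cdot\partial_y,\qquad f_i=\langle e_1,u_i\rangle .
\]
The vectors $u_1,u_2,u_3$ are orthonormal, so $f_1^2+f_2^2+f_3^2=1$. Since $E_ju_i=\Ad(g)[e_j,e_i]$, we have
\begin{equation}\label{eq:derivatives}
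E_1u_1=0,\qquad E_2u_1=-u_3,\qquad E_1u_3=-u_2,
\end{equation}
and the same formulas hold for the functions $f_i$.

Our two structures are defined by the following generators:
\[
\begin{array}{llllll}
\cD_1:& E_1,& E_2,& R_1+Y_1,& R_2,& R_3,\\[3pt]
\cD_2:& E_1,& E_2,& R_1+f_1\partial_{y_1},& R_2+f_1\partial_{y_2},& R_3+f_1\partial_{y_3}.
\end{array}
\]
In both lines the five fields are real analytic, and their projections to $G\times G$ are linearly independent at every point. So both distributions have constant rank $5$. We will see in \S\ref{sec:dimensions} that both have step $3$.

\begin{prop}\label{prop:isoA}
The structures $\cD_1$ and $\cD_2$ are isospectral.
\end{prop}

\begin{proof}
For a covector on $M$, let $\xi_i$ be its value on $E_i$, and let $\zeta\in\R^3$ be the vector of its values on $R_1,R_2,R_3$. The cometrics are
\begin{align*}
h_1&=\xi_1^2+\xi_2^2+\big|\zeta+\langle\eta,u_1(g)\rangle\,e_1\big|^2,\\
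h_2&=\xi_1^2+\xi_2^2+\big|\zeta+\langle e_1,u_1(g)\rangle\,\eta\big|^2 .
\end{align*}
They are $\T^3$-invariant, and differ by the exchange of $\eta$ and $e_1$.

Given $\mu\neq0$, choose $\kappa\in G$ such that $A=\Ad(\kappa)$ sends $e_1$ to $\mu/|\mu|$. Put
\[
F_\mu(g,g',y)=(\kappa g,\kappa^{-1}g',y).
\]
This map is $\T^3$-equivariant and preserves $\nu$. Its cotangent lift leaves $\xi_1$, $\xi_2$ and $\eta$ unchanged. It replaces $u_1$ by $Au_1$, and $\zeta$ by $A^{-1}\zeta$. If $\eta\in\R\mu$, write $\eta=cAe_1$ with $c\in\R$. Then
\[
\big|A^{-1}\zeta+\langle\eta,Au_1\rangle e_1\big|
=\big|\zeta+c\langle e_1,u_1\rangle Ae_1\big|
=\big|\zeta+\langle e_1,u_1\rangle\eta\big| .
\]
This is \eqref{eq:criterion}, and we conclude by Lemma \ref{lem:torus}.
\end{proof}

\subsection{Their Hausdorff dimensions}\label{sec:dimensions}

\begin{prop}\label{prop:dim1}
The structure $\cD_1$ is locally homogeneous, with growth vector $(5,8,9)$. Its Hausdorff dimension is $14$.
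\end{prop}

\begin{proof}
The nine fields $E_i,R_a,Y_i$ form a frame of $TM$ with constant structure coefficients, and $\nu$ is constant on this frame. So the structure is locally isomorphic to a left invariant one on a Lie group.

The $Y_i$ commute with each other and with the $R_a$. By \eqref{eq:derivatives}, the non-zero brackets of two generators are, up to sign,
\begin{gather*}
[E_1,E_2]=E_3,\qquad[E_2,R_1+Y_1]=-Y_3,\qquad[R_2,R_3]=-R_1,\\
[R_1+Y_1,R_2]=-R_3,\qquad[R_3,R_1+Y_1]=-R_2 .
\end{gather*}
Hence $\cD_1^2$ is generated by the eight members of the frame other than $Y_2$. Finally, $[E_1,Y_3]=-Y_2$. The growth vector is therefore $(5,8,9)$, and $Q=5+2\cdot3+3\cdot1=14$. Now apply facts b) and c).
\end{proof}

\begin{prop}\label{prop:dim2}
The structure $\cD_2$ has step $3$ and Hausdorff dimension $13$. Moreover, $M$ is a countable union of sets, each of which is covered by $O(r^{-13})$ balls of radius $r$.
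\end{prop}

\begin{proof}
Put $Z_a=R_a+f_1\partial_{y_a}$. The function $f_1$ depends only on $g$, so \eqref{eq:derivatives} gives
\[
[Z_a,Z_b]=[R_a,R_b],\qquad[E_1,Z_a]=0,\qquad[E_2,Z_a]=-f_3\,\partial_{y_a}.
\]
Thus $\cD_2^2$ is generated by the fields $E_i$, $R_a$, $f_1\partial_{y_a}$ and $f_3\partial_{y_a}$. Let
\[
S=\{f_1=f_3=0\}\subset M .
\]
On $M\setminus S$ the growth vector is $(5,9)$, so $Q=5+2\cdot4=13$. By facts b) and c), this open set has Hausdorff dimension $13$, and each of its compact subsets is covered by $O(r^{-13})$ balls of radius $r$.

On $S$ we have $f_2=\pm1$. Since $[E_1,f_3\partial_{y_a}]=-f_2\partial_{y_a}$, the growth vector there is $(5,6,9)$. So the step is $3$.

It remains to cover $S$. We have $S=\Lambda\times G\times\T^3$, where
\[
\Lambda=\{g\in G:\Ad(g)e_2=\pm e_1\}.
\]
The set $\Lambda$ consists of two cosets $g\exp(\R e_2)$, that is, of two closed integral curves of $E_2$. Also $Z_a=R_a$ along $S$. It follows that every curve in $\Lambda\times G\times\{y\}$ is tangent to $\cD_2$. For the remaining factor $\T^3$ we use fact a), and obtain
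\[
d\big((g_0,g_0',y_0),(g_1,g_1',y_1)\big)\leq C\big(\dist(g_0,g_1)+\dist(g_0',g_1')+\dist(y_0,y_1)^{1/3}\big)
\]
whenever $g_0$ and $g_1$ lie in the same component of $\Lambda$. Therefore $S$ is covered by
\[
O(r^{-1}\cdot r^{-3}\cdot r^{-9})=O(r^{-13})
\]
balls of radius $r$. In particular $\dim_HS\leq13$.
\end{proof}

Propositions \ref{prop:isoA}, \ref{prop:dim1} and \ref{prop:dim2} together prove Theorem A.

\begin{remark}
By \S\ref{sec:minkowski}, the Minkowski dimension of $(M,\cD_2)$ is $14$. One can see where the additional balls lie. The functions $f_1,f_3$ are coordinates transverse to $S$, and the volume formula of \cite{NSW} gives $\nu(B(p,r))\asymp r^{13}(|f_1(p)|+|f_3(p)|+r)^3$. So the region $|f_1|,|f_3|\leq r$, whose volume is of order $r^2$, needs about $r^{-14}$ balls. This region is much thicker than the $r$-neighbourhood of $S$. Indeed, the horizontal differential of $f_1$ vanishes on $S$, so that $f_1=O(r^2)$ on that neighbourhood.
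\end{remark}

\begin{cor}\label{cor:products}
For every $l\geq1$, the manifold $M^l$ carries $l+1$ isospectral real analytic structures of constant rank $5l$, with Hausdorff dimensions $13l,13l+1,\ldots,14l$.
\end{cor}

\begin{proof}
Use $\cD_1$ on $j$ factors and $\cD_2$ on the others. The eigenvalues of a product are the sums of eigenvalues of the factors, so the spectrum does not depend on $j$. The product has an open equiregular subset with $Q=14j+13(l-j)=13l+j$, which gives the lower bound for the dimension. The distance on the product is at most the sum of the distances on the factors. So, by Propositions \ref{prop:dim1} and \ref{prop:dim2}, the product is a countable union of sets covered by $O(r^{-13l-j})$ balls of radius $r$. This gives the upper bound.
\end{proof}

\section{Distributions of non-constant rank}\label{sec:varying}

Theorems B and C rest on one local model, whose Hausdorff dimension we compute first.

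\subsection{The local model}\label{sec:model}

Fix the following data.
\begin{itemize}
\item A manifold $\Omega$, which is either the circle $\R/2\pi\Z$ or an open Euclidean ball. Its points are denoted by $b$, its covectors by $\tau$, and its distance by $|b-b'|$.
\item Finitely many smooth functions $\rho_i$ on $\Omega$, whose common zero set $K$ is compact and non-empty. We put $\rho=(\sum_i\rho_i^2)^{1/2}$. We assume that at each point of $K$ some $d\rho_i$ is non-zero. We also assume that $K$ carries a measure for which balls of small radius $r$, centred in $K$, have mass $\asymp r^\gamma$, for some $\gamma\geq0$.
\item A round sphere $\Sigma$ of positive dimension, with points $x$ and covectors $\xi$.
\item Finitely many smooth maps $Y_c:\Sigma\to\R^m$. They define a non-negative symmetric matrix $V(x)$ by $\langle V(x)\eta,\eta\rangle=\sum_c\langle Y_c(x),\eta\rangle^2$.
\item Integers $1\leq k<w$.
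\end{itemize}
On $\Omega\times\Sigma\times\T^m$ consider the cometric
\begin{equation}\label{eq:model}
h=|\tau|^2+\rho^{2w-2}|\xi|^2+\rho^{2k}|\eta|^2+\langle V(x)\eta,\eta\rangle .
\end{equation}
Expanding the powers of $\sum_i\rho_i^2$, we see that $h$ is defined by finitely many smooth vector fields. Among them are the coordinate fields of $\Omega$, the fields $\rho_i^k\partial_{y_a}$, and the rotation fields of $\Sigma$ multiplied by $\rho_i^{w-1}$. Differentiating the last two kinds in a direction in which $d\rho_i\neq0$ shows that the family is bracket generating. Outside $S=K\times\Sigma\times\T^m$ the cometric is Riemannian.

For $p=(b,x,y)\in S$ and small $r>0$, let $\Bx(p,r)$ be the set of points $(b',x',y')\in S$ with
\[
|b'-b|\leq r,\qquad\dist(x',x)\leq r^w,\qquad y'-y\in r\,\big(V(x)+r^{2k}\big)^{1/2}\,\mathbb B,
\]
where $\mathbb B$ is the closed unit ball of $\R^m$.

\begin{lemma}\label{lem:box}
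There is $C\geq1$ such that, for all $p\in S$ and all small $r$,
\[
B(p,r)\cap S\subset\Bx(p,Cr)\qquad\text{and}\qquad\Bx(p,r)\subset B(p,Cr).
\]
\end{lemma}

\begin{proof}
Let $(b(t),x(t),y(t))$, $0\leq t\leq r$, be a subunit curve starting at $p$. Then $|b(t)-b|\leq r$. Since $\rho$ is Lipschitz near $K$ and vanishes on $K$, we have $\rho(b(t))\leq Cr$. Hence $|\dot x|\leq Cr^{w-1}$, and $\dist(x(t),x)\leq Cr^w$.

The function $x\mapsto\langle V(x)\eta,\eta\rangle^{1/2}$ is the norm of the vector $(\langle Y_c(x),\eta\rangle)_c$, so it is Lipschitz with constant $C|\eta|$. As $w>k$, it follows that for every $\eta$
\[
\langle\eta,\dot y(t)\rangle^2\leq\rho(b(t))^{2k}|\eta|^2+\langle V(x(t))\eta,\eta\rangle
\leq C\big\langle(V(x)+r^{2k})\eta,\eta\big\rangle .
\]
Thus $\dot y(t)$ lies in a fixed multiple of the convex set $(V(x)+r^{2k})^{1/2}\mathbb B$. Integrating in $t$ gives the first inclusion.

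For the second inclusion let $(b',x',y')\in\Bx(p,r)$. By the assumption on the $d\rho_i$ and the compactness of $K$, there is a point $b^*$ with $|b^*-b|\leq Cr$ and $\rho(b^*)\geq r$. We travel along subunit curves as follows:
\[
(b,x,y)\longrightarrow(b^*,x,y)\longrightarrow(b^*,x,y')\longrightarrow(b^*,x',y')\longrightarrow(b',x',y').
\]
The first and the last move take time $O(r)$. During the second, every velocity in $(V(x)+r^{2k})^{1/2}\mathbb B$ is subunit, so it takes time at most $r$. During the third, the speed $r^{w-1}$ is allowed, so it also takes time at most $r$.
\end{proof}

\begin{prop}\label{prop:model}
Let $\Sigma'\subset\Sigma$ be an embedded submanifold on which $\dim\ker V(x)$ has a constant value $e$. Then
\begin{equation}\label{eq:dimension}
\dim_H\big(K\times\Sigma'\times\T^m\big)=\gamma+w\dim\Sigma'+m+ke .
\end{equation}
\end{prop}

\begin{proof}
Give $K\times\Sigma'\times\T^m$ the product of the measure on $K$ with the Riemannian measures of $\Sigma'$ and $\T^m$. On a compact subset of $\Sigma'$ the non-zero eigenvalues of $V(x)$ are bounded above and below. Hence the mass of $\Bx(p,r)$ is comparable to
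\[
r^\gamma\cdot r^{w\dim\Sigma'}\cdot r^m\det\big(V(x)+r^{2k}\big)^{1/2}\asymp r^{\gamma+w\dim\Sigma'+m+ke},
\]
locally uniformly in $p$. By Lemma \ref{lem:box} the same holds for balls. Now apply fact c).
\end{proof}

The proposition involves only small balls centred on $S$. So it applies to every structure which agrees with \eqref{eq:model} near $S$.

\subsection{Prescribing the two dimensions}

Take $\Sigma=S^1$ with angle $\theta$, and $m=2$. Consider the two matrices which appeared in Example \ref{ex:T3}:
\begin{equation}\label{eq:V12}
\langle V_1(\theta)\eta,\eta\rangle=(\eta_1\cos\theta+\eta_2\sin\theta)^2,\qquad
\langle V_2(\theta)\eta,\eta\rangle=|\eta|^2\cos^2\theta .
\end{equation}
If $\mu\neq0$ has argument $\theta_\mu$, then
\begin{equation}\label{eq:shift}
\langle V_1(\theta+\theta_\mu)\eta,\eta\rangle=\langle V_2(\theta)\eta,\eta\rangle\qquad\text{for }\eta\in\R\mu .
\end{equation}
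The kernel of $V_1$ has dimension $1$ everywhere. The kernel of $V_2$ has dimension $2$ at two points and is zero elsewhere. So \eqref{eq:dimension} gives
\begin{equation}\label{eq:twodims}
\dim_HS=
\begin{cases}
\gamma+2+w+k&\text{for }V_1,\\
\gamma+2+\max(w,2k)&\text{for }V_2.
\end{cases}
\end{equation}

\begin{ex}\label{ex:T4}
Let $\Omega$ be the circle, $\rho=|\sin b|$ and $w=2k$. Then $K$ consists of two points and $\gamma=0$. We obtain two real analytic structures on $\T^4$, with the Lebesgue density. They are isospectral by \eqref{eq:shift} and Lemma \ref{lem:torus}, where $F_\mu$ is the translation by $\theta_\mu$ in the variable $\theta$. Their Hausdorff dimensions are $3k+2$ and $2k+2$.

For $k=1$, put $L=-\partial_b^2-\sin^2b\,(\partial_\theta^2+\partial_{y_1}^2+\partial_{y_2}^2)$. The two isospectral Laplacians are
\[
L-(\cos\theta\,\partial_{y_1}+\sin\theta\,\partial_{y_2})^2\qquad\text{and}\qquad
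L-\cos^2\theta\,(\partial_{y_1}^2+\partial_{y_2}^2),
\]
and the dimensions are $5$ and $4$.
\end{ex}

\begin{proof}[Proof of Theorem B]
An effective torus action on a connected manifold is free on an open dense set. By the slice theorem we can find two disjoint invariant open sets $U,U'\subset M$, each equivariantly diffeomorphic to $\Omega\times\T^3$. Here $\Omega$ is the ball $|b|<3$ in $\R^{n-3}$. Write $\T^3=S^1\times\T^2$, with coordinates $(\theta,y)$. Fix a $\T^3$-invariant Riemannian metric on $M$, with cometric $h_0$ and density $\nu$. By a partition of unity, $h_0$ is defined by finitely many smooth vector fields.

\emph{The functions $\rho$.} Let $\gamma\in[0,1)$. Choose a compact set $K_\gamma\subset[0,1/2]$ which carries a measure with balls of mass $\asymp r^\gamma$. For $\gamma=0$ take a point, and for $\gamma>0$ take a self-similar Cantor set with two contractions of ratio $2^{-1/\gamma}$. Let $\varphi$ be a smooth function on $\R$ whose zero set is $K_\gamma$, and put
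\[
\rho^2=\varphi(b_1)^2+b_2^2+\dots+b_{n-3}^2 .
\]
Since $n\geq5$, the coordinate $b_2$ is present. So the assumptions of \S\ref{sec:model} hold, with exponent $\gamma$.

\emph{The models.} On $U$ we use \eqref{eq:model} with
\[
\gamma=\beta-\lfloor\beta\rfloor,\qquad k=\lfloor q/3\rfloor,\qquad w=q-k,\qquad\text{where }q=\lfloor\beta\rfloor-2\geq3 .
\]
Let $h_{U,1}$ and $h_{U,2}$ be the cometrics obtained from the matrices $V_1$ and $V_2$ of \eqref{eq:V12}. We have $2\leq2k\leq w\leq(2q+2)/3$. By \eqref{eq:twodims}, the set $S\subset U$ has dimension $\gamma+2+q=\beta$ for $h_{U,1}$. For $h_{U,2}$ its dimension is
\[
\gamma+2+w\leq\frac{2\beta+\gamma+4}{3}\leq\frac{2\beta+5}{3}\leq\alpha .
\]
On $U'$ we use \eqref{eq:model} with $\gamma=\alpha-\lfloor\alpha\rfloor$, $w=\lfloor\alpha\rfloor-2$, $k=1$ and $V$ the identity matrix. This cometric $h_{U'}$ is $\T^3$-invariant. By \eqref{eq:dimension}, the corresponding set $S'\subset U'$ has dimension $\gamma+w+2=\alpha$.

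\emph{Gluing.} Choose $\T^3$-invariant smooth functions $\psi_0,\psi,\psi'$ on $M$ with $\psi_0^2+\psi^2+\psi'^2=1$. We require that $\psi$ is supported in $U$ and equals $1$ where $|b|\leq1$, and likewise for $\psi'$ and $U'$. Put
\[
h_j=\psi_0^2\,h_0+\psi^2\,h_{U,j}+\psi'^2\,h_{U'},\qquad j=1,2 .
\]
These cometrics are defined by finitely many smooth vector fields. They agree with the models near $S$ and $S'$, and they are Riemannian on the complement of the closed null set $S\cup S'$. So they are bracket generating, and that complement has Hausdorff dimension $n$. As $n\leq\alpha\leq\beta$, the Hausdorff dimension of $M$ is $\beta$ for $h_1$ and $\alpha$ for $h_2$.

\emph{Isospectrality.} We apply Lemma \ref{lem:torus} to the action of $\T^2$. Let $F_\mu$ be the action of the element $(\theta_\mu,0)\in S^1\times\T^2$. The function $h_j-\psi^2\langle V_j(\theta)\eta,\eta\rangle$ is $\T^3$-invariant and does not depend on $j$. Hence \eqref{eq:criterion} follows from \eqref{eq:shift}.
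\end{proof}

\subsection{An isospectral deformation}

Continuous isospectral families of Riemannian metrics on products of spheres and tori are known; see for instance \cite{Schueth1}. In the family below each non-zero Fourier mode singles out one point of $S^3$. These points coincide at time $0$, and afterwards the Hopf map spreads them over a two-sphere.

\begin{proof}[Proof of Theorem C]
In \S\ref{sec:model} let $\Omega$ be the circle, and take
\[
\rho=|\sin b|,\qquad\Sigma=S^3,\qquad m=4,\qquad k=2l,\qquad w=3l .
\]
We use the product density. Write points of $S^3$ as $x=(x',x_4)\in\R^3\times\R$.

Regard the Pauli matrices $\sigma_1,\sigma_2,\sigma_3$ as real symmetric operators on $\C^2=\R^4$, and put $\sigma(x')=\sum_{i=1}^3x_i\sigma_i$. Then $\sigma(x')^2=|x'|^2$, and for $x'\neq0$ the eigenvalues $\pm|x'|$ both have real multiplicity $2$. The Hopf map
\[
H:\R^4\to\R^3,\qquad H(\eta)=\big(\langle\sigma_i\eta,\eta\rangle\big)_{i=1,2,3},
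\]
satisfies $|H(\eta)|=|\eta|^2$. Define $V_t$ by
\begin{equation}\label{eq:Vt}
\langle V_t(x)\eta,\eta\rangle=\big|(\sigma(x')-\sin t)\eta\big|^2+(x_4-\cos t)^2|\eta|^2 .
\end{equation}
This is a sum of eight squares of linear forms in $\eta$, with coefficients which are real analytic in $(t,x)$. Let $\cD_t$ be the structure \eqref{eq:model} with $V=V_t$.

\emph{Isospectrality.} Expanding \eqref{eq:Vt} and using $|x|=1$, we get for $\eta\neq0$
\[
\langle V_t(x)\eta,\eta\rangle=2|\eta|^2\big(1-\langle x,p_t(\eta)\rangle\big),\qquad
p_t(\eta)=\Big(\sin t\,\frac{H(\eta)}{|\eta|^2},\ \cos t\Big)\in S^3 .
\]
The point $p_t(\eta)$ depends only on the line $\R\eta$, and $p_0(\eta)=e_4$. Given $\mu\neq0$, choose $A\in SO(4)$ with $Ae_4=p_t(\mu)$. Then $\langle V_t(Ax)\eta,\eta\rangle=\langle V_0(x)\eta,\eta\rangle$ for $\eta\in\R\mu$. Lemma \ref{lem:torus}, with $F_\mu(b,x,y)=(b,Ax,y)$, shows that $\cD_t$ is isospectral to $\cD_0$.

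\emph{Dimensions.} We read off the kernel of $V_t$ from \eqref{eq:Vt}, and apply \eqref{eq:dimension} with $\gamma=0$. The Riemannian region has dimension $8$. For every $t$, the open subset of $S^3$ on which $V_t$ is invertible contributes $3w+4=9l+4$.

If $t=0$, the kernel is non-zero only at $x=e_4$, where $e=4$. This point contributes $4+4k=8l+4$. So the Hausdorff dimension of $\cD_0$ is $9l+4$.

If $0<t<\pi$, the kernel is non-zero exactly on the two-sphere $x_4=\cos t$. There $|x'|=\sin t$, so $e=2$. This sphere contributes $2w+4+2k=10l+4$, which is therefore the Hausdorff dimension of $\cD_t$.
\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item In every example, the torus and all the maps $F_\mu$ preserve one Riemannian cometric $h_0$. So for each $\varepsilon>0$ the elliptic operators defined by $h_1+\varepsilon^2h_0$ and $h_2+\varepsilon^2h_0$, with the density $\nu$, are isospectral as well. Even the spectra of this whole family of approximations do not determine the Hausdorff dimension of the limit.
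\item The difference between the two Hausdorff dimensions is unbounded already on $\T^4$, but their ratio is less than $3/2$ in all our examples. We do not know whether this ratio can be arbitrarily large, nor whether the Hausdorff dimension is a spectral invariant on manifolds of dimension $2$ or $3$.
\end{enumerate}
\end{remarks}

\end{document}
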